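\documentclass{amsart}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand\R{\mathbf{R}}
\newcommand\Hyp{\mathbf{H}}
\newcommand\bd{\partial}
\newcommand\e{\epsilon}
\newcommand\diam{\operatorname{diam}}
\newcommand\Ad{\operatorname{Ad}}

\title[Harmonic maps with bounded energy density]
{Harmonic maps with bounded energy density and arbitrary values at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Which maps between the boundaries at infinity of two Hadamard manifolds
are the boundary values of a harmonic map with bounded energy density?
Yang \cite{Yang} conjectured that they are the maps under which null
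sets have null preimages. The main existence theorems found since then,
including the solution of the Schoen conjecture, require data that are
uniformly nondegenerate at every point and every scale.

We prove that \emph{every} measurable boundary map is attained almost
everywhere by a harmonic map whose energy density is bounded, and in
fact as small as we please. The domain may be any pinched Hadamard
manifold or any symmetric space of noncompact type, and a still larger
class of targets is allowed. Thus Yang's condition is sufficient, and
it is not necessary. We also show that the exceptional null set must in
general have full Hausdorff dimension. For a homeomorphism of the
circle it can be removed exactly when the homeomorphism is
quasisymmetric.

The maps are limits of bounded harmonic maps whose boundary values
perform a random walk in the target. Each step of the walk oscillates
so rapidly that it is felt only where all earlier steps have stopped
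contributing to the energy density.

\section{Statement of theorems}

We work with a domain $X$, a boundary $Z$, and a measure $\mu$ on $Z$
of one of two types.
\begin{enumerate}
\item[(a)] $X$ is a Hadamard manifold of dimension at least $2$ whose
sectional curvature lies between two negative constants, $Z=\bd X$ is
the sphere at infinity, and $\mu$ is any finite Borel measure without
atoms, such as a visual or a harmonic measure.
\item[(b)] $X=G/K$ is a symmetric space of noncompact type and any
rank, $Z=G/Q$ is its Furstenberg boundary ($Q$ is a minimal parabolic
subgroup), and $\mu$ is the $K$--invariant probability measure.
\end{enumerate}
Fix $o\in X$, with $o=eK$ in case (b). A point $\xi\in Z$ determines an
open ray from $o$ in case (a), and an open Weyl chamber with vertex $o$
in case (b). We put $\pi(x)=\xi$ for $x$ in that ray or chamber. The
\emph{depth} $h(x)$ is $d(o,x)$ in case (a). In case (b) it is the
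distance from $x$ to the walls of a closed chamber with vertex $o$
containing $x$. In both cases $h$ is $1$--Lipschitz.

The target $Y$ is a Hadamard manifold, and $Y\cup\bd Y$ has the cone
topology. A map $u:X\to Y$ has \emph{boundary value} $\zeta\in\bd Y$ at
$\xi$ if $u(x)\to\zeta$ as $h(x)\to\infty$ with $\pi(x)=\xi$. If the
energy density $e[u]=|du|^2$ is bounded, the limit persists when the
points $x$ are moved by a bounded amount. In case (a) it is then a
nontangential limit.

For a unit vector $w$ tangent to $Y$, let $c_w$ be the geodesic with
$c_w'(0)=w$, and let $b_w(p)=\lim_{t\to\infty}(d(p,c_w(t))-t)$ be its
Busemann function.

\begin{define}\label{branching}
$Y$ is \emph{branching} if there is a constant $D>0$ with the following
property. For all $p,y\in Y$ and every nonzero $v\in T_yY$, some unit
vector $w\in T_yY$ satisfies $\langle w,v\rangle>0$ and
\begin{equation}\label{outgoing}
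b_w(p)>d(p,y)-D.
\end{equation}
\end{define}

\begin{theo}\label{main}
Let $Y$ be branching. For every Borel map $\phi:Z\to\bd Y$ and every
$\e>0$ there is a harmonic map $u:X\to Y$ with $e[u]\le\e$ that has
boundary value $\phi(\xi)$ at $\mu$--almost every $\xi$. Moreover,
$e[u](x)\to0$ as $h(x)\to\infty$.
\end{theo}

\begin{theo}\label{targets}
The following manifolds, and all finite products of them, are
branching:
\begin{enumerate}
\item Hadamard manifolds of dimension at least $2$ with sectional
curvature bounded above by a negative constant;
\item irreducible symmetric spaces of noncompact type;
\item universal covers of closed nonpositively curved manifolds of rank
one and dimension at least $2$.
\end{enumerate}
\end{theo}

For continuous data we obtain more. Distances in $\bd Y$ are measured
by the angle at a fixed point of $Y$.

\begin{theo}\label{continuous}
Let $X$ be of type {\rm(a)}, and let $Y$ have dimension at least $2$
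and sectional curvature at most $-1$. Let $\phi:\bd X\to\bd Y$ be
continuous and $\delta>0$. For each of the following properties there
is a proper harmonic map $u:X\to Y$ that has it, and whose energy
density tends to zero at infinity.
\begin{enumerate}
\item[(i)] For $\mu$--almost every $\xi$, $u(x)\to\phi(\xi)$ as
$x\to\xi$ in any manner. For every $\xi$, all cluster values of $u$ at
$\xi$ are within $\delta$ of $\phi(\xi)$.
\item[(ii)] The map $u$ extends continuously to $X\cup\bd X$. Its
boundary map is everywhere within $\delta$ of $\phi$, and equals $\phi$
outside a set of $\mu$--measure less than $\delta$.
\end{enumerate}
\end{theo}

In particular, whatever the dimensions of $X$ and $Y$, the maps that
have a continuous harmonic extension with bounded energy density are
dense in $C(\bd X,\bd Y)$ and meet every homotopy class. The next
theorem shows that the exceptional sets above cannot be made much
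smaller.

\begin{theo}\label{rigid}
Let $n,m\ge2$, let $u:\Hyp^n\to\Hyp^m$ be an $L$--Lipschitz harmonic
map between hyperbolic spaces, and let $\phi:S^{n-1}\to S^{m-1}$ be
continuous. Suppose that $u$ has boundary value $\phi(\xi)$ at every
$\xi$ outside a set of Hausdorff dimension less than $n-1$. Then $\phi$
extends $u$ continuously, and there is $c>0$ such that
\begin{equation}\label{notflat}
\diam\phi(B(\xi,r))\ge c\,r^L\qquad(\xi\in S^{n-1},\ 0<r\le1).
\end{equation}
If $n=m=2$ and $\phi$ is a homeomorphism, then $\phi$ is
quasisymmetric.
\end{theo}

A quasisymmetric homeomorphism of the circle has a quasiconformal
harmonic extension by Markovi\'c's theorem \cite{Mar17}, and such a map
has bounded energy density \cite{Wan}. Hence:

\begin{cor}\label{circle}
A homeomorphism of the circle extends continuously to a harmonic map
$\Hyp^2\to\Hyp^2$ with bounded energy density if and only if it is
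quasisymmetric.
\end{cor}

\begin{rem}
The conjecture in \cite{Yang} is motivated by the Douady--Earle
extension of measurable maps. It does not say which maps are
``admissible'' or how the boundary values are to be attained. If they
are attained almost everywhere, Theorem~\ref{main} proves one
implication and refutes the other, since even a constant map is
attained. If the extension must be continuous, both implications fail.
Theorem~\ref{continuous}(ii), applied to a constant, gives a boundary
map that is constant on a set of positive measure. In the other
direction, take a homeomorphism of $S^{n-1}$ that equals
$\xi\mapsto e^{-1/|\xi|^2}\xi$ in a chart about one point and is a
diffeomorphism elsewhere. It satisfies Yang's condition and violates
\eqref{notflat}. Beyond Corollary~\ref{circle}, we do not characterize
the maps that have a continuous extension of this kind.
\end{rem}

\begin{rem}
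Some assumption on $Y$ is needed. A harmonic function on $\Hyp^2$
cannot have an infinite nontangential limit on a set of positive length
\cite[Ch.~XIV]{Zyg}, so Theorem~\ref{main} fails for every target with
a Euclidean factor. By rank rigidity \cite{Bal,Ebe},
Theorem~\ref{targets} covers all other universal covers of closed
nonpositively curved manifolds.
\end{rem}

\begin{rems}
Li and Tam \cite{LT} extended $C^1$ maps with nowhere vanishing
differential between the boundaries of hyperbolic spaces. Boundary maps
of quasiisometries were treated by Markovi\'c \cite{Mar15,Mar17},
Lemm--Markovi\'c \cite{LM}, and, for pinched Hadamard manifolds,
Benoist--Hulin \cite{BH}. The most general results in this direction
that we know are those of To\v{s}i\'c \cite{Tos} on non-collapsing maps
and Riestenberg--Smillie \cite{RS} on stable maps. Such maps escape to
infinity at a linear rate on average, so these results cannot produce a
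map whose energy density tends to zero. For harmonic diffeomorphisms,
the necessity in Corollary~\ref{circle} is due to Wan \cite{Wan}.
Bounded data with values in $Y$ itself were treated by
Aviles--Choi--Micallef \cite{ACM} and Benoist--Hulin \cite{BHb}.

Several of our ideas have older sources. Prescribing limits almost
everywhere by adding ever faster oscillations goes back to Lusin and
Privalov; see Kahane--Katznelson \cite{KK}, and \cite{CEZ} for Bloch
functions. Kahane \cite{Kah} used stopped random walks to construct
singular measures of Zygmund class. Martingales in the target were used
to study harmonic maps by Kendall \cite{Ken}, among others.
Lemma~\ref{hull} is a Phragm\'en--Lindel\"of theorem of the kind proved
by Dahlberg \cite{Dah}. Theorem~\ref{main} has no linear counterpart,
however, as the preceding remark shows.
\end{rems}

\section{Basic estimates for bounded harmonic maps}

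We use three classical facts about harmonic maps into a Hadamard
manifold. The Dirichlet problem with smooth data is solvable on
geodesic balls of $X$ \cite{Ham}. The distance between two harmonic
maps is subharmonic \cite{SY}. Finally, there is $C=C(X)$ such that
\begin{equation}\label{cheng}
|du(x)|\le C\sup_{x'\in B(x,1)}d(u(x'),y)
\end{equation}
for every harmonic $u$ and every $y\in Y$ \cite{Che}. By \eqref{cheng}
and elliptic regularity, a locally bounded sequence of harmonic maps
has a subsequence converging locally uniformly to a harmonic map.

Let $x_t$ be Brownian motion on $X$ started at $x$. Almost surely it
exists for all time, $h(x_t)\to\infty$, and $\pi(x_t)$ converges in
$Z$. Let $\omega_x$ be the law of the limit. For a bounded Borel
function $g$ on $Z$, the function $Pg(x)=\int g\,d\omega_x$ is
harmonic. If $M$ is continuous on $Z\times Z$ and vanishes on the
diagonal, then
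\begin{equation}\label{concentrate}
\int_Z M(\pi(x),\xi)\,d\omega_x(\xi)\to0\qquad\text{as }h(x)\to\infty.
\end{equation}
In case (a) these statements are the solution of the Dirichlet problem
at infinity \cite{And,Sul}. In that case $\omega_o$ has no atoms
\cite{KL}, so we may replace $\mu$ by $\mu+\omega_o$ and assume
$\omega_o\le\mu$. For case (b) see \cite{MM}. There
$\omega_{so}=s_*\mu$ for $s\in G$, and \eqref{concentrate} holds
because elements deep in the positive chamber contract the open Bruhat
cell to a point. In both cases Harnack's inequality gives
$\omega_{x'}\le C\omega_x$ when $d(x,x')\le1$.

\begin{lem}\label{extension}
For each continuous $f:Z\to Y$ there is a unique bounded harmonic map
$u_f:X\to Y$ with $d(u_f(x),f(\pi(x)))\to0$ as $h(x)\to\infty$. These
maps satisfy
\begin{equation}\label{compare}
d(u_f,u_{f'})\le P[d(f,f')],
\end{equation}
and $\sup_{x'\in B(x,1)}d(u_f(x'),f(\pi(x)))\to0$ as $h(x)\to\infty$.
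\end{lem}

\begin{proof}
Identify $Y$ with a Euclidean space by an exponential map, and define
$F=Pf$ coordinatewise. By \eqref{concentrate}, $F(x_t)$ converges to
$f(\lim\pi(x_t))$. Let $u_R$ be the harmonic map on $B(o,R)$ that
agrees with $F$ on the boundary, and let $T_R$ be the exit time from
this ball. For $y\in Y$, subharmonicity gives
$$
d(u_R(x),y)\le\mathbf{E}\,d(F(x_{T_R}),y),
$$
and the right side tends to $P[d(f,y)](x)$ as $R\to\infty$. A
subsequence of the $u_R$ therefore converges to a bounded harmonic map
$u_f$ with $d(u_f,y)\le P[d(f,y)]$ for all $y$. Taking $y=f(\pi(x))$
and using \eqref{concentrate} and Harnack's inequality, we obtain both
limits in the statement. Uniqueness and \eqref{compare} follow because
the distance between two bounded harmonic maps is a bounded
submartingale along $x_t$.
\end{proof}

The next lemma says that an oscillation of the boundary values along
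geodesics is almost invisible from the interior.

\begin{lem}\label{invisible}
Let $f:Z\to Y$ be continuous, let $V$ be a continuous vector field
along $f$, and let $R,\delta>0$. There are $R',\delta'>0$ with the
following property. If $g:Z\to[-1,1]$ is continuous and
$|Pg|\le\delta'$ on $\{h\le R'\}$, then $f'=\exp_f(gV)$ satisfies
$d(u_f,u_{f'})\le\delta$ on $\{h\le R\}$.
\end{lem}

\begin{proof}
Put $\gamma_\xi(t)=\exp_{f(\xi)}(tV(\xi))$ and
$M(\xi,\xi')=\max_{|t|\le1}d(\gamma_\xi(t),\gamma_{\xi'}(t))$. For
fixed $\xi$ the map $\gamma_\xi\circ Pg$ is harmonic, so it equals
$u_{\gamma_\xi\circ g}$. By \eqref{compare}, both
$d(u_{f'},\gamma_\xi\circ Pg)$ and $d(u_f,\gamma_\xi(0))$ are at most
$P[M(\xi,\cdot)]$. Evaluating at $x$ with $\xi=\pi(x)$ gives
$$
d(u_f(x),u_{f'}(x))\le2\int_Z M(\pi(x),\cdot)\,d\omega_x
+|Pg(x)|\max|V|.
$$
The first term does not depend on $g$. By \eqref{concentrate} it is at
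most $\delta/2$ on $\{h=R'\}$ for some $R'>R$. Choose $\delta'$ with
$\delta'\max|V|\le\delta/2$. The bounded subharmonic function
$d(u_f,u_{f'})$ is then at most $\delta$ on $\{h=R'\}$. Brownian motion
started in $\{h\le R'\}$ almost surely reaches that set, so the bound
holds on all of $\{h\le R'\}$.
\end{proof}

\begin{lem}\label{signs}
Let $O\subset Z$ be open and $R,\delta>0$. There is a continuous
$g:Z\to[-1,1]$ with compact support in $O$ such that $|Pg|\le\delta$ on
$\{h\le R\}$, and such that the interiors of $\{g=1\}$ and $\{g=-1\}$
each have measure at least $\frac12\mu(O)-\delta$.
\end{lem}

\begin{proof}
Case (b), where $\{h\le R\}$ need not be compact, is treated in
Appendix~\ref{higher}. In case (a), bisect $O$ repeatedly into Borel
sets of equal measure. This gives Rademacher functions
$\rho_j:O\to\{\pm1\}$, which we extend by zero. They tend weakly to
zero in $L^2(\mu)$. Choose compact subsets of $\{\rho_j=1\}$ and
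$\{\rho_j=-1\}$ that together miss at most $1/j$ of the measure of $O$.
Let $g_j:Z\to[-1,1]$ be continuous, compactly supported in $O$, and
equal to $1$ near the first subset and to $-1$ near the second. Since
$\omega_x$ has bounded density with respect to $\mu$, we have
$Pg_j\to0$ pointwise. By \eqref{cheng} the convergence is uniform on
the compact set $\{h\le R\}$. Take $g=g_j$ with $j$ large.
\end{proof}

\section{A discrete deformation with bounded energy density}

\begin{define}
A \emph{chain} is a finite or infinite sequence $f_0,f_1,\dots$ of
continuous maps $Z\to Y$ in which the step from $f_k$ to $f_{k+1}$ is
assigned a \emph{size} $\eta_k\in(0,1]$ and a \emph{radius} $r_k\ge1$.
Writing $u_k=u_{f_k}$, we require that $\eta_{k+1}\le\eta_k$,
$r_{k+1}\ge r_k+1$, and
\begin{align}
d(u_k(x'),f_k(\pi(x)))&\le\eta_k
&&\text{if }h(x)\ge r_k\text{ and }x'\in B(x,1),\label{c1}\\
d(f_k,f_{k+1})&\le\eta_k&&\text{on }Z,\label{c2}\\
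d(u_k,u_{k+1})&\le2^{-k}\eta_k&&\text{on }\{h\le r_k+1\}.\label{c3}
\end{align}
\end{define}

To \emph{prolong} a finite chain \emph{at size} $\eta$ is to append
finitely many steps of size $\eta$, where $\eta\in(0,1]$ does not
exceed the earlier sizes. Once $f_k$ and $\eta_k$ are known,
Lemma~\ref{extension} provides a radius for which \eqref{c1} holds. We
always fix this radius before choosing $f_{k+1}$. Thus only \eqref{c2}
and \eqref{c3} will need to be checked.

\begin{lem}\label{limit}
For an infinite chain, the maps $u_k$ converge to a harmonic map $u$.
We have $d(u,u_0)\le2\eta_0$ on $\{h\le r_0+1\}$. If
$r_k\le h(x)\le r_{k+1}$, then
$$
d(u(x),f_k(\pi(x)))\le4\eta_k\qquad\text{and}\qquad
|du(x)|\le4C\eta_k,
$$
where $C$ is the constant in \eqref{cheng}.
\end{lem}

\begin{proof}
By \eqref{c3} the $u_k$ converge locally uniformly, and the limit $u$
is harmonic with $d(u,u_k)\le2\eta_k$ on $\{h\le r_k+1\}$. By
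\eqref{c2} and \eqref{compare}, $d(u_k,u_{k+1})\le\eta_k$ everywhere.
Let $r_k\le h(x)\le r_{k+1}$. On $B(x,1)$ we obtain
$$
d(u,f_k(\pi(x)))\le d(u,u_{k+1})+d(u_{k+1},u_k)+d(u_k,f_k(\pi(x)))
\le4\eta_k.
$$
Now apply \eqref{cheng}.
\end{proof}

We have two ways of prolonging a chain. The first moves most of the
boundary values backward along a geodesic. The price is that they may
travel arbitrarily far forward in the meantime.

\begin{lem}\label{walk}
Let $c:\R\to Y$ be a unit speed geodesic and $\ell,\delta>0$. Suppose a
chain ends in a map $f$ that equals $c(0)$ on an open set $O$. Then the
chain can be prolonged, at any size $\eta$, so that all new maps agree
with $f$ outside $O$ and send $O$ into $c([-\ell,\infty))$, and the
last one equals $c(-\ell)$ on an open set $O'\subset O$ with
$\mu(O\setminus O')<\delta$.
\end{lem}

\begin{proof}
Choose an integer $q$ with $\tau=\ell/q\le\eta$. Choose an open set
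$O_*$ with closure in $O$ and $\mu(O\setminus O_*)<\delta/3$, and a
continuous $\chi:Z\to[0,1]$, compactly supported in $O$, that equals
$1$ on $O_*$. Consider simple random walk on the integers, started at
$0$ and stopped at $-q$. By recurrence there is $N$ such that the
probability of not being stopped by time $N$, multiplied by $\mu(Z)$,
is less than $\delta/3$.

For $t=0,\dots,N$ we construct a continuous function $G_t\ge-\ell$ with
compact support in $O_*$, and disjoint open sets $O_t(i)\subset O_*$,
$-q\le i\le t$, with $G_t=i\tau$ on $O_t(i)$. The $t$--th new map will
be $c\circ G_t$ on $O$ and $f$ elsewhere. Start with $G_0=0$,
$O_0(0)=O_*$, and the other sets empty.

Given $G_t$, apply Lemma~\ref{invisible} to the current map, the vector
field $V=\tau\chi\,c'(G_t)$, and the radius and tolerance demanded by
\eqref{c3}. This yields $R'$ and $\delta'$. For each $i>-q$,
Lemma~\ref{signs} gives a function $g_i$ supported in $O_t(i)$. We
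choose these so that $g=\sum g_i$ satisfies $|Pg|\le\delta'$ on
$\{h\le R'\}$, and put $G_{t+1}=G_t+\tau g$. Then $G_{t+1}\ge-\ell$.
The new map is obtained from the current one by exponentiating $gV$, so
\eqref{c2} and \eqref{c3} hold.

Assign the interior of $\{g_i=\pm1\}$ to $O_{t+1}(i\pm1)$, and assign
$O_t(-q)$ to $O_{t+1}(-q)$. The numbers $\mu(O_t(i))$ then obey the
transition rule of the stopped random walk, up to errors that
Lemma~\ref{signs} allows us to make as small as we like. If the sum of
all these errors is less than $\delta/3$, then $O'=O_N(-q)$ is the
required set.
\end{proof}

The second way moves every boundary value outward. It is needed only
for Theorem~\ref{continuous}. From now on we fix $p\in Y$, write
$|y|=d(p,y)$, and let $\angle(y,z)$ be the angle at $p$ between points
$y,z\ne p$ of $Y\cup\bd Y$. A sequence $y_k$ in $Y$ converges to
$\zeta\in\bd Y$ if and only if $|y_k|\to\infty$ and
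$\angle(y_k,\zeta)\to0$.

\begin{lem}\label{lift}
Let $X$ and $Y$ be as in Theorem~\ref{continuous}, and let a chain end
in a map $f$ with $|f|\ge R\ge1$. The chain can be prolonged, at any
size $\eta$, so that the last map stays as far from $p$ as we like and
every new map $\tilde f$ satisfies
$$
|\tilde f|\ge|f|,\qquad\angle(\tilde f,f)\le9e^{-R}/\eta.
$$
\end{lem}

\begin{proof}
We describe one step. Let $\nu$ be the outward radial unit field along
$f$. Since $\dim Y\ge2$, unit fields perpendicular to $\nu$ exist
locally on $Z$. Cutting them off in finitely many disjoint open sets,
we obtain a continuous field $v\perp\nu$ with $|v|\le1$, and with
$|v|=1$ outside a set of arbitrarily small measure. Apply
Lemma~\ref{invisible} with $V=\eta v$, and then Lemma~\ref{signs} with
$O=Z$. We obtain $g$ such that $\exp_f(\eta gv)$ satisfies \eqref{c3}
with half the allowed error, and $|g|=1$ outside a set of arbitrarily
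small measure. Put
$$
w=gv+\sqrt{1-g^2|v|^2}\,\nu,\qquad f'=\exp_f(\eta w).
$$
The maps $f'$ and $\exp_f(\eta gv)$ are at most $2$ apart, and agree
wherever $|gv|=1$. On the compact set $\{h\le r_k+1\}$, which was fixed
before $v$ and $g$, the measures $\omega_x$ are bounded by a fixed
multiple of $\mu$. Hence \eqref{compare} shows that $f'$ satisfies
\eqref{c3} if the two exceptional sets are small enough. It also
satisfies \eqref{c2}.

We have $|w|=1$ and $\langle w,\nu\rangle\ge0$ everywhere. Comparison
with $\Hyp^2$ gives $\cosh|f'|\ge\cosh|f|\cosh\eta$, and therefore
$|f'|\ge|f|+\log\cosh\eta$. The distance to $p$ does not decrease along
the segment from $f$ to $f'$, so
$\angle(f,f')\le\eta/\sinh|f|\le3\eta e^{-|f|}$. Repeating the step
takes the map as far from $p$ as we like, and the total change of angle
is at most
$$
3\eta e^{-R}\sum_{i\ge0}(\cosh\eta)^{-i}\le9e^{-R}/\eta,
$$
because $1-1/\cosh\eta\ge\eta^2/3$ for $0<\eta\le1$.
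\end{proof}

\section{Steering the boundary values}

In this section $Y$ is branching with constant $D$. Call a unit vector
$w\in T_yY$ \emph{outgoing} if it satisfies \eqref{outgoing} for our
fixed $p$. Since $b_w(p)$ is continuous in $w$, the outgoing vectors
form an open subset of the unit tangent bundle. Since $|c_w(t)|-t$ is
nonincreasing, they satisfy
\begin{equation}\label{escape}
|c_w(t)|\ge|y|+t-D\qquad(t\ge0).
\end{equation}

A \emph{leg} from $y$ to $y'$ is a geodesic $c_w$ with $w\in T_yY$
outgoing and $y'=c_w(-\ell)$ for some $\ell>0$. Its \emph{trace} is
$c_w([-\ell,\infty))$. A \emph{route} is a finite succession of legs,
and its trace consists of its starting point and the traces of its
legs. Lemma~\ref{walk} lets us follow a route without leaving its
trace. The geometric point is that a route can head for any point at
infinity while its whole trace stays in a narrow cone.

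\begin{lem}\label{route}
There is $C_0=C_0(D)$ such that the following holds with
$\theta(R)=C_0R^{-1/2}$. For $y\in Y$, $\zeta\in\bd Y$, and $R\ge D+4$,
there is a route from $y$ to a point $y'$ with $|y'|\ge R$ and
$\angle(y',\zeta)\le\theta(R)$. If $|y|\ge D+3$, every point $z$ of its
trace satisfies
$$
|z|\ge|y|-D-1,\qquad\angle(z,\zeta)\le\angle(y,\zeta)+\theta(|y|).
$$
\end{lem}

\begin{proof}
First let $y_0,z_0\in Y$ be arbitrary. Let $S$ be the set of endpoints
of those routes from $y_0$ whose successive vertices get closer to
$z_0$, including $y_0$ itself. We claim that $a=\inf_Sd(\cdot,z_0)$ is
zero. If not, take $y_*$ in the closure of $S$ with $d(y_*,z_0)=a$.
Some outgoing $w$ at $y_*$ has positive inner product with the gradient
of $d(\cdot,z_0)$, so $d(c_w(-\ell),z_0)<a$ for some small $\ell>0$.
All unit vectors near $w$ are outgoing and satisfy the same inequality.
One of them is based at a point of $S$, contradicting the definition of
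$a$.

Now let $\sigma$ be the following path. It runs radially outward from
$y$ to the sphere of radius $\max(|y|,R+1)$ about $p$. It then runs
along this sphere, over a shortest arc in the unit sphere of $T_pY$, to
the ray from $p$ to $\zeta$. (If $y=p$, use that ray from the start.)
Along $\sigma$ the function $|\cdot|$ does not decrease and
$\angle(\cdot,\zeta)$ does not increase. Subdivide $\sigma$ by points
at most $1/2$ apart, and use the claim to approach each of them in turn
to within $1/2$. The resulting route ends within $1/2$ of the end of
$\sigma$. Its vertices, and by convexity the segments between them, lie
within distance $1$ of $\sigma$.

If $|z_0|>1$ and $d(z,z_0)\le1$, then
$\angle(z,z_0)\le\arcsin(1/|z_0|)$. This takes care of the endpoint and
the segments. Any other point of the trace is $z=c_w(t)$, where $t\ge0$
and $w$ is outgoing at a vertex $y_1$. Put $a=|y_1|\ge|y|-1$ and
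$b=|z|$. Then $b\ge a+t-D$ by \eqref{escape}, and comparison with the
Euclidean plane gives
$$
2ab\,(1-\cos\angle(y_1,z))\le(t+a-b)(t+b-a)\le2bD.
$$
Thus $\angle(y_1,z)\le\pi\sqrt{D/(2a)}$, and the lemma follows.
\end{proof}

\begin{lem}\label{stage}
Let a chain end in $f$. Let $\phi:Z\to\bd Y$ be Borel, $U\subset Z$
open, $\e>0$, and $R\ge D+4$. The chain can be prolonged, at any size
$\eta$, by one or more maps that agree with $f$ outside $U$, so that
the following hold for some Borel set $A\subset U$ with
$\mu(U\setminus A)<\e$.
\begin{enumerate}
\item[(i)] The last map $f'$ satisfies $|f'|\ge R$ and
$\angle(f',\phi)\le\theta(R)+\e$ on $A$.
\item[(ii)] At each point of $A$ where $|f|\ge D+4$, every new map
$\tilde f$ satisfies
$$
|\tilde f|\ge|f|-D-2,\qquad
\angle(\tilde f,\phi)\le\angle(f,\phi)+2\theta(|f|)+\e.
$$
\end{enumerate}
If $\phi$ is continuous, we may take $A$ open and have {\rm(ii)} at
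every point of $Z$ where $|f|\ge D+4$.
\end{lem}

\begin{proof}
Write $f=f_k$, and let $0<\sigma<\min(\e/3,2^{-k}\eta)$. By inner
regularity there are finitely many disjoint compact sets
$A_i\subset U$, missing less than $\e/2$ of the measure of $U$, and
points $y_i\in Y$, $\zeta_i\in\bd Y$ such that
$$
d(f,y_i)<\sigma,\qquad\angle(\phi,\zeta_i)<\sigma\qquad\text{on }A_i.
$$
Choose disjoint open sets $U_i$, with $A_i\subset U_i\subset U$, on
which the first inequality still holds. If $\phi$ is continuous,
require the second as well. Using a cutoff function compactly supported
in $U_i$, slide $f$ along geodesics toward $y_i$ until it equals $y_i$
on an open set $O_i\supset A_i$. Done for all $i$ at once, this moves
$f$ by less than $\sigma$, so by \eqref{compare} it is a permissible
step.

For each $i$ take the route given by Lemma~\ref{route} for $y_i$,
$\zeta_i$, and $R$. Apply Lemma~\ref{walk} to its first leg on $O_i$,
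to its second leg on the open set where the first leg was completed,
and so on. In the end the map equals the endpoint of the route on an
open set $O_i'\subset O_i$. There are finitely many legs in all, so we
can arrange that $\sum_i\mu(O_i\setminus O_i')<\e/2$. Put
$A=\bigcup(A_i\cap O_i')$, or $A=\bigcup O_i'$ if $\phi$ is continuous.
Then (i) holds.

On $O_i$ the new maps take values in the trace of the $i$--th route.
Elsewhere they are within $\sigma$ of $f$. Where $|f|\ge D+4$, a
displacement by less than $\sigma$ changes the direction from $p$ by
less than $\sigma$, and $\theta(|f|-1)\le2\theta(|f|)$. So (ii) follows
from Lemma~\ref{route}.
\end{proof}

\section{Existence theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f_0$ be constant and let $\eta>0$ be small. For $j=1,2,\dots$
prolong the chain by Lemma~\ref{stage}, at size $\eta/j$, with $U=Z$,
with $2^{-j}$ in place of $\e$, and with $R=R_j=D+4+j$. Call this stage
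$j$, and let $A_j$ be the set it produces. We obtain an infinite chain
whose sizes tend to zero. Let $u$ be its limit.

Since $u_0$ is constant, Lemma~\ref{limit} and \eqref{cheng} give
$|du|\le4C\eta$ on $X$, and $|du(x)|\to0$ as $h(x)\to\infty$. In
particular $e[u]\le\e$ if $\eta$ is small.

By the Borel--Cantelli lemma, almost every $\xi$ lies in $A_j$ for all
large $j$. Fix such a $\xi$. For large $j$, apply
Lemma~\ref{stage}(i) to stage $j-1$ and Lemma~\ref{stage}(ii) to stage
$j$. Every map $f_k$ of stage $j$ then satisfies
$$
|f_k(\xi)|\ge R_{j-1}-D-2,\qquad
\angle(f_k(\xi),\phi(\xi))\le3\theta(R_{j-1})+3\cdot2^{-j}.
$$
Hence $f_k(\xi)\to\phi(\xi)$. By Lemma~\ref{limit}, $u$ has boundary
value $\phi(\xi)$ at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{continuous}]
By Theorem~\ref{targets}, $Y$ is branching. For $R\ge D+4$ and $j\ge0$
put
$$
R_j=4^jR,\qquad\e_j=2^{-j}R^{-1/2},\qquad
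\beta_j=2\theta(R_j)+\e_j+9\cdot2^je^{D+2-R_j}.
$$
Choose $R$ so large that $\sum\beta_j<\delta$. Let $f_0(\xi)$ be the
point at distance $R$ from $p$ on the ray to $\phi(\xi)$.

We build a chain in rounds $j=0,1,\dots$, using size $2^{-j}$ in round
$j$. This round starts from a map $f$ with $|f|\ge R_j$ everywhere.
First apply Lemma~\ref{stage} with $\e_j$, $R_j$, and an open set $U_j$
to be specified. This produces an open set $A_j\subset U_j$. Then apply
Lemma~\ref{lift} until the map is everywhere at distance at least
$R_{j+1}$ from $p$. Every map $\tilde f$ of the round satisfies
\begin{equation}\label{round}
|\tilde f|\ge R_j-D-2,\qquad
\angle(\tilde f,\phi)\le\angle(f,\phi)+\beta_j\qquad\text{on }Z,
\end{equation}
and the last one makes an angle at most $\beta_j$ with $\phi$ on $A_j$.
Consequently $|f_k|\to\infty$ uniformly,
$\angle(f_k,\phi)\le\sum\beta_j$ on $Z$ for all $k$, and
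\begin{equation}\label{tail}
\angle(f_k,\phi)\le\sum_{i\ge j}\beta_i\qquad
\text{on $A_j$, for all $f_k$ after round $j$.}
\end{equation}
By Lemma~\ref{limit} the limit $u$ is proper and its energy density
tends to zero at infinity. Moreover, the supremum of
$\angle(u(x),f_k(\pi(x)))$ over $r_k\le h(x)\le r_{k+1}$ tends to zero
as $k\to\infty$. So all cluster values of $u$ at any $\xi$ are within
$\delta$ of $\phi(\xi)$.

To obtain (i), take $U_j=Z$ for all $j$. If $\xi\in A_j$, then
$\pi(x)\in A_j$ for all $x$ near $\xi$, because $A_j$ is open. By
\eqref{tail},
$$
\limsup_{x\to\xi}\angle(u(x),\phi(\xi))\le\sum_{i\ge j}\beta_i.
$$
Almost every $\xi$ lies in infinitely many of the $A_j$, which proves
(i).

To obtain (ii), take $U_0=Z$ and $U_j=A_{j-1}$ for $j\ge1$. Outside
$U_j$, only Lemma~\ref{lift} changes the map in round $j$, so
$\angle(\tilde f,f)\le\beta_j$ there. On $U_j$ we have
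$\angle(f,\phi)\le\beta_{j-1}$, where $\beta_{-1}=0$, so \eqref{round}
gives $\angle(\tilde f,f)\le2\beta_{j-1}+\beta_j$. The directions of
the $f_k$ from $p$ therefore converge uniformly to a continuous map
$\psi:\bd X\to\bd Y$, and $\psi$ extends $u$ continuously. By
\eqref{tail}, $\psi=\phi$ on $\bigcap A_j$. The complement of this set
has measure at most $\sum\e_j<\delta$.
\end{proof}

\section{The size of the exceptional set}

In this section $u$, $\phi$, and $L$ are as in Theorem~\ref{rigid}, and
$E$ is the exceptional set. For a closed half-space $H$, let
$\widehat H$ be its closed disc at infinity. Fix a point $x$ and use
the visual metric from $x$. For $r<\pi/2$, the half-space over the disc
$B(\xi,r)$ is at distance $t(r)=\log\cot(r/2)$ from $x$, and
$\cosh t(r)=1/\sin r$. Its point nearest to $x$ lies on the ray from
$x$ to $\xi$. We call this point its \emph{foot}.

Given a hyperplane in $\Hyp^n$ with a marked point, let $t$ be the
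signed distance to the hyperplane, and let $\rho$ be the distance from
the marked point to the orthogonal projection on the hyperplane. Put
$$
W=\frac{\cosh\rho}{\cosh^{n-1}t}.
$$
The Laplacian is $\bd_t^2+(n-1)\tanh t\,\bd_t+\cosh^{-2}t\,\Delta'$,
where the Laplacian $\Delta'$ of the hyperplane satisfies
$\Delta'\cosh\rho=(n-1)\cosh\rho$. Substitution shows that $W$ is
harmonic. If $s\ge0$ is $L$--Lipschitz and has value $s_0$ at the
marked point, then $s\le(s_0+L)W$ on the hyperplane.

\begin{lem}\label{hull}
There is $C=C(n)$ with the following property. Let $H\subset\Hyp^n$ and
$H'\subset\Hyp^m$ be closed half-spaces such that $\phi(\widehat H)$
lies in the interior of $\widehat{H'}$. Then $d(u(x),H')\le CL$ for all
$x\in H$.
\end{lem}

\begin{proof}
Shrinking $H$, we may assume that $x$ lies on the hyperplane bounding
$H$. The function $s=d(u(\cdot),H')$ is $L$--Lipschitz. It is
subharmonic, since $u$ is harmonic and $d(\cdot,H')$ is convex.

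Let $\e>0$ be small. Cover $E$ by open discs with radii $r_i<\e$ and
$\sum r_i^{n-1}\log(1/r_i)<\e$. Call these discs of the first kind. If
$\xi\in\widehat H\setminus E$, then $s$ vanishes far out on the ray
from $x$ to $\xi$. So there is $r(\xi)<\e$ such that $s$ vanishes at
the foot of the half-space over $B(\xi,r(\xi))$. Call these discs of
the second kind.

The discs of the first kind and the discs $B(\xi,r(\xi)/3)$ cover the
compact set $\widehat H$. Take a finite subcover, and apply Vitali's
covering lemma to the discs $B(\xi,r(\xi)/3)$ that occur in it. We
obtain a finite cover of $\widehat H$ by discs of the two kinds, in
which those of the second kind satisfy $\sum r_i^{n-1}\le C(n)$.

Let $H_i$ be the corresponding half-spaces and $x_i$ their feet. Let
$W_i$ and $W$ be the harmonic functions attached to $(\bd H_i,x_i)$ and
$(\bd H,x)$. The set $H\setminus\bigcup H_i$ is bounded, so the maximum
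principle gives
$$
s\le(s(x)+L)W+\sum_i(s(x_i)+L)W_i
$$
on this set. For small $\e$ it contains the point $z$ at distance $2$
from $x$ along the inward normal. We have $W(z)\le1/3$, and Harnack's
inequality gives $W_i(z)\le CW_i(x)\le Cr_i^{n-1}$. For discs of the
first kind $s(x_i)\le s(x)+Lt(r_i)$, and for those of the second kind
$s(x_i)=0$. Therefore
$$
s(x)-2L\le s(z)\le\tfrac13(s(x)+L)+C\e\,(s(x)+L)+CL.
$$
Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
As $H'$ shrinks to the point $\phi(\xi)$, so does its
$CL$--neighborhood. Hence Lemma~\ref{hull} shows that
$u(x)\to\phi(\xi)$ as $x\to\xi$, for every $\xi$.

Use the visual metrics from $o$ and $p$, and suppose that
$\diam\phi(B(\xi,r))<r'<\pi/2$. Apply Lemma~\ref{hull} to the
half-spaces over $B(\xi,r)$ and $B(\phi(\xi),r')$, taking $x$ to be the
foot of the first. Then
$$
t(r')-CL\le|u(x)|\le|u(o)|+Lt(r),
$$
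so $r'\ge c\,r^L$. This proves \eqref{notflat}.

Finally let $n=m=2$ and let $\phi$ be a homeomorphism. Write $H(I)$ for
the half-plane over a closed arc $I$. Letting $H'$ decrease to
$H(\phi(I))$ in Lemma~\ref{hull}, we see that $u(H(I))$ lies within
$CL$ of $H(\phi(I))$. So for any two disjoint arcs,
\begin{equation}\label{arcs}
d(H(\phi(I)),H(\phi(J)))\le L\,d(H(I),H(J))+2CL.
\end{equation}
Use the upper half-plane model, with $\phi(\infty)=\infty$. All ideal
quadrilaterals with vertices $a-b$, $a$, $a+b$, $\infty$ are congruent.
By \eqref{arcs}, in the quadrilateral spanned by the images of these
vertices, the distances $d_1,d_2$ between the two pairs of opposite
sides are bounded above independently of $a$ and $b$. The two numbers
$\sinh^2(d_i/2)$ are the ratio
$$
\frac{\phi(a+b)-\phi(a)}{\phi(a)-\phi(a-b)}
$$
and its reciprocal. Thus $\phi$ is quasisymmetric.
\end{proof}

\appendix

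\section{Examples of branching manifolds}

\begin{proof}[Proof of Theorem~\ref{targets}]
Let $p$, $y$, $v$ be as in Definition~\ref{branching}, with $|v|=1$,
and put $r=d(p,y)$.

(1) Rescale so that the curvature is at most $-1$. We may assume $r>0$.
Since $\dim Y\ge2$, some unit vector $w$ with $\langle w,v\rangle>0$
makes an angle at least $\pi/4$ with the direction from $y$ to $p$.
Comparison with $\Hyp^2$ gives
$$
\cosh d(p,c_w(t))\ge(1-\cos(\pi/4))\cosh r\cosh t,
$$
so $D=3$ will do.

(2) Write $Y=G/K$ with $y=eK$. Choose the positive chamber so that
$p=e^{-ra}y$ for a unit vector $a$ in its closure. Let $Q$ be the
corresponding minimal parabolic subgroup, and $N^-$ the opposite
unipotent subgroup. The set $K\cap N^-Q$ is open in $K$ and has full
Haar measure. Fix a compact subset $K_0$ of it with measure greater
than $1-1/(2m)$, where $m=\dim Y$. All choices of $y$ and of the
chamber are conjugate, so the constants below do not depend on them.

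Let $k=nq\in K_0$, with $n\in N^-$ and $q\in Q$, and put $w=\Ad(k)a$.
The geodesic $t\mapsto ne^{ta}y$ stays at bounded distance from
$c_w(t)=ke^{ta}y$ for $t\ge0$, and from $e^{ta}y$ for $t\le0$. By
convexity both distances are at most $d(ny,y)$. Hence
$b_w(p)\ge r-2d(ny,y)$, and $d(ny,y)$ is bounded on $K_0$.

It remains to find $k\in K_0$ at which $F(k)=\langle\Ad(k)a,v\rangle$
is positive. The isotropy representation is irreducible, so $\int_KF=0$
and $\int_KF^2=1/m$. Since $|F|\le1$, the positive part of $F$ has
integral at least $1/(2m)$. Therefore $\{F>0\}$ has measure at least
$1/(2m)$ and meets $K_0$.

(3) Say that a geodesic has rank one if it bounds no flat half-plane.
We use two facts from \cite[\S III.3]{Bal}. First, the endpoints of
rank one axes of the deck group are dense in $\bd Y$, and each of them
is joined to every other point of $\bd Y$ by a rank one geodesic.
Second, the endpoints of a rank one geodesic have neighborhoods in
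$Y\cup\bd Y$ such that all geodesics from one neighborhood to the other
meet a fixed compact set.

Suppose the condition fails for $(p_j,y_j,v_j)$ with $D=j$. After
applying deck transformations and passing to a subsequence, $y_j\to y$,
$v_j\to v$, and $p_j\to\zeta\in Y\cup\bd Y$. Since
$b_w(p_j)\ge-d(p_j,y_j)$ for every unit vector $w$ at $y_j$, we must
have $\zeta\in\bd Y$. Choose an endpoint $\zeta'\ne\zeta$ of a rank one
axis whose direction from $y$ has positive inner product with $v$. Let
$w_j$ point from $y_j$ to $\zeta'$. For large $j$ we have
$\langle w_j,v_j\rangle>0$, and for all large $t$ the segment from
$p_j$ to $c_{w_j}(t)$ passes within a fixed distance $\rho$ of $y_j$.
Then $b_{w_j}(p_j)\ge d(p_j,y_j)-2\rho$, a contradiction.

Finally let $Y=Y_1\times Y_2$, where $Y_i$ is branching with constant
$D_i$. Write $p_i$, $y_i$, $v_i$ for the components and put
$r_i=d(p_i,y_i)$. Choose unit vectors $w_i$ with
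$b_{w_i}(p_i)>r_i-D_i$, and with $\langle w_i,v_i\rangle>0$ if
$v_i\ne0$. Choose $\lambda_1,\lambda_2>0$ with
$\lambda_1^2+\lambda_2^2=1$ and $\lambda_1r_1+\lambda_2r_2>r-1$. Then
$w=(\lambda_1w_1,\lambda_2w_2)$ satisfies $\langle w,v\rangle>0$ and
$b_w(p)=\lambda_1b_{w_1}(p_1)+\lambda_2b_{w_2}(p_2)>r-1-D_1-D_2$.
\end{proof}

\section{Oscillating functions on the Furstenberg boundary}
\label{higher}

\begin{proof}[Proof of Lemma~\ref{signs} in case {\rm(b)}]
For each simple root $\alpha$, let $Q_\alpha\supset Q$ be the parabolic
subgroup obtained by adjoining the root $-\alpha$. Then
$F_\alpha=Q_\alpha/Q$ is a compact submanifold of $Z$ of positive
dimension, on which $\exp(\ker\alpha)$ acts trivially. Fix a smooth
probability measure $\mu_\alpha$ on it. We first find a compact set
$S\subset G$ such that
\begin{equation}\label{fibres}
\sup_{h(x)\le R}|Pg(x)|\le\delta+\max_\alpha\sup_{s\in S}
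\Bigl|\int g\,d(s_*\mu_\alpha)\Bigr|
\end{equation}
for every continuous $g:Z\to[-1,1]$.

Write $x=k_1e^ao$ with $k_1\in K$ and $a$ in the closed positive
chamber. If $h(x)\le R$, then for some $\alpha$ the component
$a_\alpha$ of $a$ orthogonal to $\ker\alpha$ has length at most $R$. By
uniqueness of the invariant measure, $\mu=\int_Kk_*\mu_\alpha\,dk$, and
so
$$
\omega_x=\int_K(k_1e^ak)_*\mu_\alpha\,dk.
$$
Let $K_0\subset K\cap N^-Q$ be compact with Haar measure greater than
$1-\delta$. For $k=nq\in K_0$, the element $q$ preserves $F_\alpha$.
Thus $k_1e^ak$ agrees on $F_\alpha$ with
$$
s=k_1\,(e^ane^{-a})\,e^{a_\alpha}q.
$$
Conjugation by $e^a$ does not expand $N^-$, so all these elements lie
in one compact set $S$. This proves \eqref{fibres}.

Choose finitely many disjoint closed coordinate cubes in $O$ that miss
less than $\delta/4$ of its measure. Subdivide each edge into $N$ equal
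parts. In the interior of each small cube place a bump function
$0\le\chi_i\le1$ that equals $1$ on a concentric inner cube. Fix the
ratio of the two cubes so close to $1$ that, for all $N$, the inner
cubes miss less than $\delta/2$ of the measure of $O$. We may take the
$\chi_i$ to be $CN$--Lipschitz. Here and below $C$ is independent of
$N$. Let $g=\sum\pm\chi_i$, with independent fair signs.

For $s\in S$, the measure $\lambda=s_*\mu_\alpha$ gives mass at most
$Cr$ to every ball of radius $r$. Hence
$\sum_i(\int\chi_i\,d\lambda)^2\le C/N$. By Hoeffding's inequality, the
probability that $|\int g\,d\lambda|>\delta$ is at most
$2e^{-\delta^2N/C}$. The integral is a $CN$--Lipschitz function of
$s\in S$, and $S$ has a $\delta/(CN)$--net whose cardinality is bounded
by a polynomial in $N$. So, with probability tending to $1$ as
$N\to\infty$, the right side of \eqref{fibres} is at most $3\delta$.

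Each inner cube has measure at most $C/N$. By the same inequality, with
probability tending to $1$ the inner cubes of each sign have total
measure at least $\frac12\mu(O)-\delta$. For large $N$ some choice of
signs has both properties. Since $\delta$ was arbitrary, the lemma
follows.
\end{proof}

\end{document}
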